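\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\epsilon}{\varepsilon}
\def\expect{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\toP{\overset{\Pr}{\to}}
\def\sM{\mathtt{M}}
\def\sL{\mathtt{L}}
\def\sS{\mathtt{S}}
\def\fkappa{\bar\kappa}
\def\ff{\bar f}
\def\fss{\bar{\mathtt{s}}}

\begin{document}

\title{A Mean-Value Approach to Growth Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Filaments that compete for a finite pool of monomers form a closed
product-form network. Jelenkovi\'c, Kondev, Mohapatra and Mom\v{c}ilovi\'c
used large deviations to show that, when the numbers of monomers and of
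bottleneck filaments grow proportionally, filament lengths become geometric
with an explicit parameter. We give a short, self-contained proof of this
theorem. It compares the network with the same network after one monomer is
removed. An induction on the number of monomers then places the bottleneck
utilization between the roots of two explicit increasing functions, and these
roots have the same limit. No partition function or rare-event probability is
estimated, and no local limit theorem is used. The same inequality proves the
two sub-linear theorems of those authors and gives error bounds for arbitrary
finite networks.
\end{abstract}

\keywords{Closed network, product-form solution, large-scale network,
mean-value analysis}


\maketitle

\section{Introduction}

A cell assembles its filaments from a limited supply of monomers. Each monomer
taken up by one filament slows the growth of all of them, and it is natural to
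ask what lengths result from this competition~\cite{GoH12,MLH17}. In the
simplest stochastic model, the filaments are single-server queues and the free
pool is an infinite-server queue in a closed network. The stationary law has
product form, but its normalization constant hides the behavior of individual
filaments. Jelenkovi\'c, Kondev, Mohapatra and Mom\v{c}ilovi\'c~\cite{JKMM22}
determined this behavior for large networks. Their main theorem treats the
linear regime, in which the number of bottleneck filaments is proportional to
the number of monomers. Two companion theorems treat sub-linear regimes.

The proofs in~\cite{JKMM22} express marginal probabilities as ratios of
expectations of falling factorials. Large-deviations estimates locate the mass
of these expectations, and a further variational argument handles the free
pool. The same method is used in the recent paper~\cite{JM25}. Geometric limits
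in large closed networks have also been obtained by saddle-point
analysis~\cite{MaY96} and by local limit theorems~\cite{FaL96,FrT17}; see
also~\cite{GSS03}, where a local limit bound is combined with relative entropy
for homogeneous zero-range processes. Among these, the shortest route to the
geometric limit in the linear regime is to tilt the product measure and apply a
local limit theorem for triangular arrays, such
as~\cite[Proposition~2.1]{FrT17}. The work then lies in the Fourier analysis
behind that theorem. All of these arguments estimate, in some form, the
probability that a sum of independent variables takes a prescribed value or
lies in a prescribed range.

The proof given here needs no such estimate, and it invokes no result beyond
Chebyshev's inequality. Its tools come from the literature on performance
bounds. The tail formula~\eqref{eq:tail} is due to Buzen~\cite{Buz73}, and the
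recursion~\eqref{eq:mva} is the mean-value analysis of Reiser and
Lavenberg~\cite{ReL80}. Monotonicity in the population size is classical;
see~\cite{Sur85}, and~\cite{Sut04} for the ideal Bose gas. Approximating a
closed network by an open one with the same mean population, and the one-sided
bound that results, go back at least to Whitt~\cite{Whi84}. Two-sided bounds
based on the mean-value recursion appear in~\cite{CMS08}. The closest earlier
argument is that of Benjaafar, Wu, Liu and Gunnarsson~\cite{BWLG22}, who bound
the increments of a recursion for balanced vehicle-sharing networks. For
identical queues, our Lemma~\ref{lemma:sandwich} is essentially their pair of
bounds on the fleet size. Our contribution is a brief proof of such an
inequality for unequal queues, and the observation that it implies all three
theorems of~\cite{JKMM22}.

{\em Notation.} Limits are taken as the number of monomers $m$ tends to
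infinity. We write $a\sim b$ if $a/b\to1$, and $a\ll b$ if $a/b\to0$. The
minimum of $a$ and $b$ is $a\wedge b$, and empty products equal one.

{\em Methodology and summary of the results.} We keep the filaments fixed and
vary the number $n$ of monomers. Let $u_n$ be the probability that a given
bottleneck filament is nonempty, and let $\rho_i\le1$ be the load of
filament~$i$ relative to a bottleneck. In an open network, filament $i$ would
have mean length $\rho_iu_n/(1-\rho_iu_n)$. In the closed network its mean
length is exactly
\[
(1-d_i)\,\frac{\rho_iu_n}{1-\rho_iu_n},
\]
where $d_i$ is the increase in this mean caused by the $n$th monomer. The $d_i$
are nonnegative, and their sum is at most one because only one monomer was
added. Hence the mean populations of the open and closed networks differ by at
most the mean length of a single open filament. After division by $m$ this
difference vanishes, and conservation of monomers determines the limit of
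$u_n$. The linear regime (Theorem~\ref{thm:linear}) and the sub-linear regimes
(Theorems~\ref{thm:scarce} and~\ref{thm:abundant}) follow. Rate functions are
needed only to write the answer in the notation of~\cite{JKMM22}.

{\em Organization.} Section~\ref{sec:model} defines the model.
Section~\ref{sec:prelim} contains the whole probabilistic argument for the main
theorem. The theorems are stated in Section~\ref{sec:results}, and
Section~\ref{sec:ext} discusses finite networks. The appendices carry out the
change of notation and derive the theorems from Section~\ref{sec:prelim}.

\section{Model}
\label{sec:model}

There are $m$ monomers and $f\ge1$ filaments with dissociation constants
$0<\kappa_1\le\cdots\le\kappa_f$. The stationary lengths $L_1,\dots,L_f$ have
the law
\begin{equation}
\pi(l_1,\dots,l_f)\ \propto\
\frac{\kappa_1^{-l_1}\cdots\kappa_f^{-l_f}}{(m-l_1-\cdots-l_f)!},
\qquad l_1+\cdots+l_f\le m, \label{eq:pi}
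\end{equation}
and $M:=m-L_1-\cdots-L_f$ monomers are free. Put $\rho_i:=\kappa_1/\kappa_i$.
The parameters may vary with $m$, but the $\rho_i$ take values in a fixed set
$1=\varrho_1>\cdots>\varrho_K>0$. Class $k$ consists of the $f_k$ filaments
with $\rho_i=\varrho_k$, and the filaments of class~$1$ are the bottlenecks. In
a limit statement about $L_i$, the class of filament~$i$ is held fixed. All
limit statements assume that
\begin{equation}
m^{-1}\kappa_1\to\fkappa_1<\infty,\qquad
m^{-1}f_k\to\ff_k<\infty,\quad k=1,\dots,K. \label{eq:scaling}
\end{equation}

The results of~\cite{JKMM22} are phrased through independent auxiliary
variables: a Poisson variable $\sM$ with mean $\kappa_1$, and geometric
variables $\sL_i$, $i>f_1$, with $\Pr[\sL_i\ge l]=\rho_i^l$. Let
$\sS:=\sum_{i>f_1}\sL_i$ and $\fss:=\lim m^{-1}\expect\sS$. For
$\theta,x\ge0$, define
\[
\Lambda(\theta):=\lim_{m\to\infty}\frac1m\log\expect e^{-\theta(\sM+\sS)},
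\qquad
\ell(x):=\sup_{\theta\ge0}\{-\theta x-\Lambda(\theta)\}.
\]
These functions are denoted by $\Lambda_{\sM+\sS}$ and $\ell_{\sM+\sS}$
in~\cite{JKMM22}.

Condition~\eqref{eq:scaling} loses no generality. Suppose only that $f_1/m$,
$\expect\sM/m$ and $\expect\sS/m$ converge, and that $\Lambda$ exists whenever
a statement refers to it. Then each $f_k/m$ is bounded, so every subsequence
has a further subsequence satisfying~\eqref{eq:scaling}. The limits in
Section~\ref{sec:results} are the same along all of them.

\section{Preliminary mean-value results}
\label{sec:prelim}

Let $\Pr_n$ and $\expect_n$ refer to the network with the same filaments and
$n\ge0$ monomers, so that $\Pr=\Pr_m$. By~\eqref{eq:pi}, a state with $j$ free
monomers and lengths $l_1,\dots,l_f$ has probability proportional to the weight
\[
\frac{\kappa_1^{j}}{j!}\,\rho_1^{l_1}\cdots\rho_f^{l_f}.
\]
Let $Z_n$ be the total weight of the states with $n$ monomers. Set $u_0:=0$ and
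$u_n:=Z_{n-1}/Z_n$ for $n\ge1$.

\begin{lemma}[Removing a monomer] \label{lemma:remove}
For $n\ge1$, we have $u_n<1$ and
\begin{gather}
\Pr_n[L_i\ge l]=\rho_i^l\,u_nu_{n-1}\cdots u_{n-l+1},\qquad 0\le l\le n,
\label{eq:tail}\\
\expect_nL_i=\rho_iu_n\,(1+\expect_{n-1}L_i), \label{eq:mva}\\
\expect_nM=\kappa_1u_n,\qquad
\expect_n[M(M-1)]=\kappa_1^2u_nu_{n-1}. \label{eq:pool}
\end{gather}
\end{lemma}

\begin{proof}
Removing a monomer from filament $i$ divides the weight of a state by $\rho_i$.
Removing one of $l+1$ free monomers divides it by $\kappa_1/(l+1)$. Thus, for
$l\ge0$,
\begin{align*}
\Pr_n[L_i=l+1]&=\rho_iu_n\,\Pr_{n-1}[L_i=l],\\
(l+1)\,\Pr_n[M=l+1]&=\kappa_1u_n\,\Pr_{n-1}[M=l].
\end{align*}
Summing the first identity over a tail and iterating gives~\eqref{eq:tail}.
Summing it with the factor $l+1$ gives~\eqref{eq:mva}. Summing the second
identity with the factors $1$ and $l$ gives~\eqref{eq:pool}. Finally,
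$u_n=\Pr_n[L_1\ge1]<1$, since all monomers are free with positive probability.
\end{proof}

For $v\in[0,1)$, define the increasing functions
\[
\phi(v):=\kappa_1v+\sum_{i=1}^f\frac{\rho_iv}{1-\rho_iv},\qquad
\phi_-(v):=\kappa_1v+\sum_{i=2}^f\frac{\rho_iv}{1-\rho_iv}
=\phi(v)-\frac{v}{1-v}.
\]
They are the mean populations of an open network with and without filament~$1$.
The next lemma is the key step.

\begin{lemma}[Two-sided bound] \label{lemma:sandwich}
The sequence $(u_n)$ is increasing and, for $n\ge1$,
\begin{equation}
\phi_-(u_n)\le n\le\phi(u_n). \label{eq:sandwich}
\end{equation}
\end{lemma}

\begin{proof}
Let $d_i(0):=0$ and $d_i(n):=\expect_nL_i-\expect_{n-1}L_i$ for $n\ge1$. We
show by induction on $n$ that
\begin{equation}
d_i(n)\ge0\ \text{ for all } i,\qquad \sum_i d_i(n)\le1. \label{eq:d}
\end{equation}
This holds for $n=0$. Assume it for $n$, and put $\delta:=u_{n+1}-u_n$. Taking
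differences in~\eqref{eq:mva} and in the conservation law
$\kappa_1u_n+\sum_i\expect_nL_i=n$ gives
\[
d_i(n+1)=\rho_i\delta\,(1+\expect_nL_i)+\rho_iu_n\,d_i(n),
\qquad
\kappa_1\delta+\sum_i d_i(n+1)=1.
\]
If $\delta\le0$, then $1\le\sum_i d_i(n+1)\le u_n\sum_i d_i(n)<1$, which is
impossible. So $\delta>0$, and the two identities give~\eqref{eq:d} for $n+1$.

Now substitute $\expect_{n-1}L_i=\expect_nL_i-d_i(n)$ in~\eqref{eq:mva} to get
$\expect_nL_i=(1-d_i(n))\,\rho_iu_n/(1-\rho_iu_n)$. The conservation law
becomes
\[
\phi(u_n)-n=\sum_i d_i(n)\,\frac{\rho_iu_n}{1-\rho_iu_n}.
\]
By~\eqref{eq:d}, the right side lies between $0$ and $u_n/(1-u_n)$.
\end{proof}

Under~\eqref{eq:scaling}, for each fixed $v\in[0,1)$, both $m^{-1}\phi(v)$ and
$m^{-1}\phi_-(v)$ converge to
\[
\Phi(v):=\ff_1\frac{v}{1-v}+\Psi(v),\qquad\text{where}\quad
\Psi(v):=\fkappa_1v+\sum_{k=2}^K\ff_k\frac{\varrho_kv}{1-\varrho_kv}.
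\]
The function $\Psi$ is smooth on $[0,1]$, and $\Psi(1)=\fkappa_1+\fss$. The
function $\Phi$ is continuous, vanishes at $0$, and is either strictly
increasing or identically zero. Let $u$ be the root of $\Phi(u)=1$ in $(0,1)$
if there is one, and let $u:=1$ otherwise. In both cases $\Phi<1$ on $[0,u)$
and $\Phi>1$ on $(u,1)$.

\begin{lemma}[Limit] \label{lemma:limit}
If $n\sim m$, then $u_n\to u$. Moreover,
\[
\Pr[L_i\ge l]\to(\rho_iu)^l,\quad l=0,1,\dots,
\qquad\text{and}\qquad m^{-1}M\toP\fkappa_1u.
\]
\end{lemma}

\begin{proof}
If $0\le v<u$, then eventually $\phi(v)<n\le\phi(u_n)$, so $u_n>v$. If $u<v<1$,
then eventually $\phi_-(v)>n\ge\phi_-(u_n)$, so $u_n<v$. Since $u_n<1$, this
proves $u_n\to u$. The limit for $L_i$ follows from~\eqref{eq:tail}.
By~\eqref{eq:pool}, $m^{-1}\expect M\to\fkappa_1u$ and
\[
\operatorname{Var}(M)=\expect M-\kappa_1^2u_m(u_m-u_{m-1})\le m,
\]
so Chebyshev's inequality gives the limit for $M$.
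\end{proof}

\section{Main results}
\label{sec:results}

The following are Theorems~1--3 of~\cite{JKMM22}. The first two are
Lemma~\ref{lemma:limit}, with $u$ expressed through $\Lambda$ and~$\ell$.

\subsection{Linear regime}

We begin with the main theorem, in which the bottlenecks are numerous enough to
contribute to $\Phi$.

\begin{theorem} \label{thm:linear}
Let $\ff_1>0$. If $\fkappa_1+\fss=0$, put $\psi:=0$. Otherwise, exactly one
$\psi\in(0,(\fkappa_1+\fss)\wedge1)$ satisfies
\begin{equation}
\log\frac{1-\psi}{\ff_1+1-\psi}=\ell'(\psi), \label{eq:psi1}
\end{equation}
and on this interval~\eqref{eq:psi1} is equivalent to
\begin{equation}
\psi+\Lambda'\left(-\log\frac{1-\psi}{\ff_1+1-\psi}\right)=0. \label{eq:psi2}
\end{equation}
In either case, for every filament $i$ and $l=0,1,\dots$,
\[
\Pr[L_i\ge l]\to\left(\rho_i\frac{1-\psi}{\ff_1+1-\psi}\right)^l
\qquad\text{and}\qquad
m^{-1}M\toP\fkappa_1\frac{1-\psi}{\ff_1+1-\psi}.
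\]
\end{theorem}

\begin{proof}
See Appendix~\ref{sec:proof1}.
\end{proof}

\begin{remark}[Monomer conservation]
In the equation $\Phi(u)=1$, the term $\ff_1u/(1-u)=1-\psi$ is the fraction of
monomers in the bottlenecks, and $\Psi(u)=\psi$ is the fraction elsewhere. For
homogeneous filaments, the equation is the quadratic
$(1-\fkappa_1u)(1-u)=\ff_1u$.
\end{remark}

\subsection{Sub-linear regime}

When $\ff_1=0$, we have $\Phi=\Psi$ on $[0,1)$. Hence $u<1$ exactly when
$\fkappa_1+\fss>1$, that is, when monomers are scarce.

\begin{theorem} \label{thm:scarce}
Let $\ff_1=0$ and $\fkappa_1+\fss>1$. Then $1+\Lambda'(-\ell'(1))=0$ and, for
every filament $i$ and $l=0,1,\dots$,
\[
\Pr[L_i\ge l]\to\bigl(\rho_i\,e^{\ell'(1)}\bigr)^l
\qquad\text{and}\qquad
m^{-1}M\toP\fkappa_1e^{\ell'(1)}.
\]
\end{theorem}

\begin{proof}
See Appendix~\ref{sec:proof2}.
\end{proof}

When monomers are abundant, the bottlenecks absorb the surplus. Their lengths
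depend on the rate at which $u_n$ approaches $1$, which can also be read
from~\eqref{eq:sandwich}.

\begin{theorem} \label{thm:abundant}
Let $1\ll f_1\ll m$ and $\fkappa_1+\fss<1$. For $i\le f_1$ and $x\ge0$,
\[
\Pr\left[\frac{f_1}{m-\expect[\sM+\sS]}\,L_i\ge x\right]\to e^{-x}.
\]
For $i>f_1$ and $l=0,1,\dots$, we have $\Pr[L_i=l]\to\Pr[\sL_i=l]$. In
addition, $m^{-1}M\toP\fkappa_1$.
\end{theorem}

\begin{proof}
See Appendix~\ref{sec:proof3}.
\end{proof}

\begin{remark}[Boundary]
Lemma~\ref{lemma:limit} also covers the critical case $\ff_1=0$,
$\fkappa_1+\fss=1$. There $u=1$, so $\Pr[L_i\ge l]\to\rho_i^l$ and
$m^{-1}M\toP\fkappa_1$.
\end{remark}

\section{Extensions and discussion}
\label{sec:ext}

Nothing in this section is needed for the theorems.
Lemmas~\ref{lemma:remove} and~\ref{lemma:sandwich} use neither the class
structure nor the scaling~\eqref{eq:scaling}. They therefore give an error
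bound for the open-network approximation of~\cite{Whi84} in every finite
network of the form~\eqref{eq:pi}.

\begin{proposition} \label{prop:finite}
Let $m\ge2$ and let $0<\kappa_1\le\cdots\le\kappa_f$ be arbitrary, with $f_1$
of them equal to $\kappa_1$. Let $z\in(0,1)$ solve $\phi(z)=m$, and put
$\epsilon:=f_1^{-1}\wedge m^{-1/2}$. Then, for every $i$ and $0\le l\le m$,
\[
\prod_{j=0}^{l-1}\Bigl(1-\frac jm\Bigr)
\le\frac{\Pr[L_i\ge l]}{(\rho_iz)^l}\le(1-\epsilon)^{-l}.
\]
\end{proposition}

\begin{proof}
See Appendix~\ref{sec:proofprop}.
\end{proof}

Two facts noted in the remarks of~\cite{JKMM22} also follow. The first is
asymptotic independence. Removing $l_i$ monomers from each filament $i$ in a
set $I$, with $l:=\sum_{i\in I}l_i\le m$, gives
\[
\Pr[L_i\ge l_i,\ i\in I]=u_m\cdots u_{m-l+1}\prod_{i\in I}\rho_i^{l_i}.
\]
For $I$ of fixed size, the limits in Lemma~\ref{lemma:limit} and
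Appendix~\ref{sec:proof3} show that these joint tails factor asymptotically.

The second is exponential concentration of $m^{-1}M$. Multiplying every
$\kappa_i$ by $t>0$ multiplies the weight of each state by $t^M$. Marking the
modified network with a superscript, we obtain
$\frac{d}{dt}\log\expect t^M=\kappa_1u_m^{(t)}$ from~\eqref{eq:pool}.
Lemma~\ref{lemma:limit} and bounded convergence give
$m^{-1}\log\expect t^M\to\fkappa_1\int_1^tu^{(s)}\,ds$. Since $u^{(s)}$ is
continuous in $s$, Chernoff's bound with $t$ near~$1$ shows that
$\Pr[|m^{-1}M-\fkappa_1u|>\eta]$ decays exponentially for each $\eta>0$.

\appendix

\section{Rate function}
\label{sec:rate}

The Poisson and geometric transforms give
\[
\Lambda(\theta)=-\fkappa_1(1-e^{-\theta})
+\sum_{k=2}^K\ff_k\log\frac{1-\varrho_k}{1-\varrho_ke^{-\theta}},
\qquad\text{so}\qquad
\Lambda'(\theta)=-\Psi(e^{-\theta}).
\]
Let $0<x<\Psi(1)=\fkappa_1+\fss$; in this case $\Psi'>0$ on $[0,1]$. The
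function $\theta\mapsto-\theta x-\Lambda(\theta)$ has the decreasing derivative
$\Psi(e^{-\theta})-x$, so it is maximal at $\theta_x:=-\log\Psi^{-1}(x)>0$.
Differentiating $\ell(x)=-\theta_xx-\Lambda(\theta_x)$ and using
$x+\Lambda'(\theta_x)=0$ gives $\ell'(x)=-\theta_x$. Hence, for such $x$ and
for $v\in(0,1)$,
\begin{equation}
x=\Psi(v)\iff x+\Lambda'(-\log v)=0\iff\ell'(x)=\log v. \label{eq:dictionary}
\end{equation}

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:linear}} \label{sec:proof1}
Since $\ff_1>0$, we have $\Phi(v)\to\infty$ as $v\uparrow1$, so $u$ is the
unique root of $\Phi=1$ in $(0,1)$. The substitution
\[
v=\frac{1-\psi}{\ff_1+1-\psi},\qquad\text{that is,}\qquad
\psi=1-\ff_1\frac{v}{1-v},
\]
is a bijection between $\psi<1$ and $v\in(0,1)$. It turns $\Phi(v)=1$ into
$\psi=\Psi(v)$. This last equation thus has exactly one solution $\psi<1$, and
the corresponding $v$ is $u$. If $\fkappa_1+\fss=0$, then $\psi=\Psi(u)=0$.
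Otherwise $0<\psi=\Psi(u)<\fkappa_1+\fss$, and~\eqref{eq:dictionary} shows that
$\psi=\Psi(v)$ is equivalent to each of~\eqref{eq:psi1} and~\eqref{eq:psi2} on
the stated interval. Lemma~\ref{lemma:limit} gives both limits. \qed

\subsection{Proof of Theorem~\ref{thm:scarce}} \label{sec:proof2}
Here $\Phi=\Psi$ and $\Psi(1)>1$, so $u\in(0,1)$ and $\Psi(u)=1$.
By~\eqref{eq:dictionary} with $x=1$, we have $u=e^{\ell'(1)}$ and
$1+\Lambda'(-\ell'(1))=0$. Lemma~\ref{lemma:limit} gives both limits. \qed

\subsection{Proof of Theorem~\ref{thm:abundant}} \label{sec:proof3}
Here $u=1$, so Lemma~\ref{lemma:limit} gives the limits for $M$ and for $L_i$,
$i>f_1$. Put $b:=(m-\expect[\sM+\sS])/f_1$ and note that $1\ll b\ll m$. Let
$n\sim m$. Since $u_n\to1$, the pool and the non-bottleneck filaments
contribute $\expect[\sM+\sS]+o(m)$ to $\phi(u_n)$. Thus~\eqref{eq:sandwich}
reads
\[
(f_1-1)\frac{u_n}{1-u_n}\le m-\expect[\sM+\sS]+o(m)\le f_1\frac{u_n}{1-u_n}.
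\]
As $f_1\to\infty$ and $m-\expect[\sM+\sS]\sim(1-\fkappa_1-\fss)m$, it follows
that $1-u_n\sim1/b$. For $x>0$ take $l:=\lceil xb\rceil$, so that $l\sim xb$
and $m-l\sim m$. By~\eqref{eq:tail} and the monotonicity of $(u_n)$, for
$i\le f_1$,
\[
u_{m-l}^{\,l}\le\Pr[L_i\ge xb]\le u_m^{\,l},
\]
and both bounds tend to $e^{-x}$. The case $x=0$ is trivial. \qed

\subsection{Proof of Proposition~\ref{prop:finite}} \label{sec:proofprop}
For $t\in[0,1]$, we have $\phi(tv)\le t\phi(v)$ and $\phi_-(tv)\le t\phi_-(v)$.
So, for $1\le n\le m$, $\phi(zn/m)\le n\le\phi(u_n)$, and therefore
$u_n\ge zn/m$. With~\eqref{eq:tail}, this is the lower bound.

Now let $t:=z/u_m$, so that $z<t\le1$. By~\eqref{eq:sandwich},
\[
m-\frac{z}{1-z}=\phi_-(z)\le t\,\phi_-(u_m)\le tm,
\qquad\text{so}\qquad 1-t\le\frac{z}{m(1-z)}.
\]
Since $f_1z/(1-z)\le\phi(z)=m$, we get $1-t\le1/f_1$. Since $1-t\le1-z$, we
also get $(1-t)^2\le1/m$. Hence $u_m\le z/(1-\epsilon)$, and the upper bound
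follows from $\Pr[L_i\ge l]\le(\rho_iu_m)^l$. \qed

\end{document}
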